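\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=1in,bottom=1in,left=1.25in,right=1.25in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\ep}{\epsilon}
\newcommand{\na}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\ME}{\mathcal{E}}
\newcommand{\MQ}{\mathcal{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}

\begin{document}

\title{The spectral approximation for periodic monopoles}
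\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A periodic monopole is a solution to the Bogomolny equations on the product of a circle and a Riemann surface. The spectral approximation predicts that, when the circle is short, a periodic monopole is close to an abelian field that can be read off from its spectral curve. We prove this in every rank and for every spectral curve, with Dirac singularities allowed. The eigenvalues of the Higgs field are approximated uniformly across the discriminant locus, with an optimal power of the period. Away from that locus, the connection and the Higgs field are approximated up to an exponentially small error.

As applications, we determine the Higgs field and the energy distribution of large Cherkis-Kapustin monopole chains, and we recover the amoeba of a monopole wall from its Higgs field.
\end{abstract}

\maketitle

\section{Introduction}

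Periodic monopoles were introduced by Cherkis and Kapustin \cite{CK1,CK2}, who attached a spectral curve to each of them. The Kobayashi-Hitchin correspondences of Charbonneau-Hurtubise \cite{CH} and Mochizuki \cite{MoBook} produce periodic monopoles from holomorphic data, but they say little about the shape of the fields. Numerical work of Ward and Harland-Ward \cite{Ward,HW} indicates that a monopole which is large compared with its period is almost independent of the circle coordinate. Maldonado \cite{Mal} proposed that in this regime the fields are given by explicit formulas in terms of the spectral curve. This \emph{spectral approximation} has been compared with numerical solutions and used to study the moduli space \cite{Mal,MW}. To our knowledge it has not been proved, even for the group $\mathrm{SU}(2)$ in charge one. The gluing construction of Foscolo \cite{Fos} treats the different regime of well separated constituents, and the estimates of \cite{MoBook} describe a single monopole near infinity.

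Let $(\Sigma,g)$ be a closed Riemann surface with a conformal metric, the Euclidean plane, or a flat cylinder. For $\ep>0$, let $S^1_\ep=\RR/\ep\ZZ$, and give $S^1_\ep\times\Sigma$ the metric $dt^2+g$. Let $E$ be a Hermitian vector bundle of rank $r$. A \emph{monopole} is a unitary connection $A$ on $E$ and a Hermitian endomorphism $\phi$ such that
\begin{equation}\label{eq_Bog}
iF_A=*\,d_A\phi .
\end{equation}
Solving $\na_ts=\phi s$ once around the circle defines an automorphism $\rho$ of $E$, the \emph{scattering map}. The polynomial $p(z,w)=\det(w-\rho)$ is independent of $t$ and holomorphic in $z\in\Sigma$. Its zero divisor $S$ is the \emph{spectral curve}. We write $w_1,\dots,w_r$ for the roots of $p(z,\cdot)$ and put $m_j=\log|w_j|$.

On a disc, a nowhere vanishing holomorphic function $w$ defines the rank one monopole
\begin{equation}\label{eq_abelian}
\phi=\frac{\log|w|}{\ep},\qquad d_A=d-\frac{i\arg w}{\ep}\,dt,
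\end{equation}
whose scattering map is $w$. Since the equations are invariant under rescaling, letting the size grow at a fixed period is the same as letting $\ep\to0$ with a fixed spectral curve. The problem can therefore be stated as follows.

\begin{question}[Spectral approximation]\label{question}
As $\ep\to0$, does a monopole with spectral curve $S$ approach the direct sum of the solutions \eqref{eq_abelian} defined by $w_1,\dots,w_r$? If so, at what rate?
\end{question}

For Hitchin's equations, the analogous question was studied by Mazzeo-Swoboda-Weiss-Witt \cite{MSWW} and Mochizuki \cite{MoAs} away from the discriminant locus, and by Sagman-Smillie \cite{SS} for arbitrary spectral curves. The basic tool there is Simpson's main estimate \cite{Sim90,Sim92}, which bounds a Higgs field locally by its eigenvalues. For monopoles no such local bound holds. The harmonic function
\begin{equation}\label{eq_example}
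\phi=e^{2\pi\,\mathrm{Re}\,z/\ep}\cos(2\pi t/\ep)
\end{equation}
and all its multiples are Higgs fields of rank one monopoles on $S^1_\ep\times\CC$ with $|w|\equiv1$. We prove an inequality on the circle which shows that the main estimate holds up to a boundary term of this exponential size. A global argument then removes the boundary term.

\subsection{Main Result}
Fix a finite set $P\subset\Sigma$ and a point $o\in\Sigma$. We allow finitely many singular points in $S^1_\ep\times P$, and the spectral curve is then defined over $\Sigma\setminus P$.

\begin{definition}
A family of monopoles $(A_\ep,\phi_\ep)$ on $S^1_\ep\times\Sigma$, with $\ep\to0$, is \emph{admissible} if the following hold.
\begin{itemize}
\item[(a)] All members have the same spectral curve $S$.
\item[(b)] The number of singular points, and the quantity $\limsup_{y\to y_0}\dist(y,y_0)|\phi_\ep(y)|$ at each singular point $y_0$, are bounded independently of $\ep$.
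\item[(c)] If $\Sigma$ is not compact, then $|\phi_\ep|=O(e^{\dist(z,o)})$ at infinity, with a constant that may depend on $\ep$.
\end{itemize}
\end{definition}

Condition (b) holds for Dirac singularities of fixed charges. Condition (c) holds for the monopoles of \cite{CK1,CK2,MoBook}, whose Higgs fields grow at most logarithmically, and for the monopole walls of \cite{CW}, whose Higgs fields grow at most linearly. No assumption is made on the curvature.

Let $Z$ be the \emph{discriminant locus}, the set where $p(z,\cdot)$ has a multiple root, and let $\Sigma^\circ=\Sigma\setminus(P\cup Z)$. On $\Sigma^\circ$ we define a positive continuous function
\[
\kappa=\min\Big\{2\pi,\ \min_{j\neq l,\ n\in\ZZ}\big|\log(w_j/w_l)+2\pi i n\big|\Big\}.
\]
For a compact set $K\subset\Sigma^\circ$, let $d_S(K)$ be the supremum of the numbers $\gamma$ such that the closed $\gamma$-neighborhood of $K$ in $(\Sigma^\circ,\kappa^2g)$ is compact. When $\Sigma$ is closed, this is the distance from $K$ to $P\cup Z$ in the metric $\kappa^2g$.

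\begin{theorem}\label{thm_main}
Let $(A_\ep,\phi_\ep)$ be an admissible family of rank $r$, and let $\mu_1\ge\dots\ge\mu_r$ be the eigenvalues of $\phi_\ep$. Let $K\subset\Sigma\setminus P$ be compact, and let $k$ be the largest multiplicity of a root of $p(z,\cdot)$ for $z\in K$. For sufficiently small $\ep$, the following hold.
\begin{itemize}
\item[(i)] Order the roots so that $m_1\ge\dots\ge m_r$. Then on $S^1_\ep\times K$,
\[
\max_j|\ep\mu_j-m_j|\le C\ep^{\frac1{k+1}},\qquad |F_{A_\ep}|\le C\ep^{-\frac{2k}{k+1}}.
\]
\item[(ii)] Suppose that $k\geq2$ and that $S$ has a smooth point of ramification index $k$ over the interior of $K$. Then both estimates are optimal: the supremum of each left side is at least a positive constant times the same power of $\ep$.
\item[(iii)] As $\ep\to0$, in the sense of measures on $\Sigma\setminus P$,
\[
\ep\Big(\int_{S^1_\ep}|F_{A_\ep}|^2dt\Big)\,\mathrm{vol}_g\ \longrightarrow\ \sum_{j=1}^r\big|d\log|w_j|\big|^2\,\mathrm{vol}_g .
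\]
\item[(iv)] Suppose that $K$ is a closed coordinate disc in $\Sigma^\circ$ and that $\gamma<d_S(K)$. Then $E$ has a unitary trivialization over $S^1_\ep\times K$ in which, for every $l$, the pair $(A_\ep,\phi_\ep)$ differs from the direct sum of the solutions \eqref{eq_abelian} by at most $C_le^{-\gamma/\ep}$ in $C^l$.
\end{itemize}
\end{theorem}

This answers Question \ref{question}. Parts (i) and (iii) allow $S$ to be singular or non-reduced. If $S$ has only simple branch points, the optimal error in (i) is $\ep^{1/3}$ in every rank. Part (iv) is a statement on discs. It does not describe the holonomy of the eigenlines around loops in $\Sigma^\circ$, which depends on more than the spectral curve, and we do not claim that the exponent $d_S(K)$ is optimal.

\subsection{Applications}

\subsubsection{Monopole chains}
An $\mathrm{SU}(2)$ monopole of Cherkis-Kapustin on $S^1_1\times\CC$ has spectral curve $w+w^{-1}=Q(z)$, where the degree of the polynomial $Q$ is the charge. The following result justifies the formulas used in \cite{Mal}.

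\begin{corollary}\label{cor_chain}
Fix a nonconstant polynomial $Q$. For $\Lambda\to\infty$, consider $\mathrm{SU}(2)$ Cherkis-Kapustin monopoles of period one with spectral curves $w+w^{-1}=Q(\zeta)$, where $\zeta=z/\Lambda$. Uniformly for bounded $\zeta$, the eigenvalues of the Higgs field are
\[
\pm\,\mathrm{Re}\,\operatorname{arccosh}\big(Q(\zeta)/2\big)+O(\Lambda^{-1/3}).
\]
The exponent is optimal if $Q^2-4$ has a simple zero. The energy measure, pushed forward to the $\zeta$-plane, converges to the measure with density $2|Q'|^2/|Q^2-4|$.
\end{corollary}

\subsubsection{Monopole walls}
Let $\Sigma=\CC/2\pi i\ZZ$ and $x=\mathrm{Re}\,z$. Cherkis and Ward \cite{CW} study monopoles on $S^1_\ep\times\Sigma$ through the \emph{amoeba} $\{(x,\log|w|):(z,w)\in S\}\subset\RR^2$.

\begin{corollary}\label{cor_wall}
Let $(A_\ep,\phi_\ep)$ be an admissible family over the cylinder, and let $J$ be a compact interval disjoint from $\mathrm{Re}\,P$. The set of all points $(x,\ep\mu_j(t,z))$ with $x\in J$ is within Hausdorff distance $C\ep^{1/(r+1)}$ of the part of the amoeba over $J$.
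\end{corollary}

\textbf{Conventions.} Constants $c,C>0$ are independent of $\ep$ and may change from line to line. We use the Hilbert-Schmidt norm on $\End(E)$ and the Laplacian $\Delta=\mathrm{div}\,\mathrm{grad}$. Every point of $\Sigma$ is the center of a coordinate disc of fixed radius in which $g=\lambda|dz|^2$ with $\frac12\le\lambda\le2$. We write $B_\delta$ for the concentric disc $|z|<\delta$. The orientation of $S^1_\ep\times\Sigma$ is $dx\wedge dy\wedge dt$, where $z=x+iy$. We put
\[
\tau=t/\ep,\qquad \Phi=\ep\phi,
\]
and we usually drop the subscript $\ep$ from the fields.

\section{The Bogomolny Equations on a Circle Times a Surface}

In this section, we collect the identities and the regularity statement used later. They are standard; see \cite{JT,CH}.

\subsection{Basic Identities}
Let $D=\na_t-\phi$ and $D'=\na_t+\phi$. On $\End(E)$, the field $\phi$ acts by the commutator. Equation \eqref{eq_Bog} is equivalent to
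\begin{equation}\label{eq_complex}
[\na_{\bar z},D]=0,\qquad [\na_z,\na_{\bar z}]=\tfrac{\lambda}{2}\na_t\phi .
\end{equation}
By the first equation, transport by $D$ preserves the kernel of $\na_{\bar z}$. Hence $\na_{\bar z}\rho=0$ and $D\rho=0$. Define an operator on $\End(E)$ by
\[
L=-\na^*\na-\ad_\phi^2 .
\]
It commutes with taking adjoints of endomorphisms.

\begin{lemma}\label{lem_identities}
Let $(A,\phi)$ be a monopole.
\begin{itemize}
\item[(i)] We have $L\phi=0$ and $\Delta|\phi|^2=2|d_A\phi|^2$. Moreover, $|\phi|$ is subharmonic.
\item[(ii)] If $s$ is a section of $\End(E)$ with $\na_{\bar z}s=Ds=0$, then $Ls=0$.
\item[(iii)] The function $f=|d_A\phi|=|F_A|$ satisfies $\Delta f\ge-C(1+f)f$ weakly, where $C$ depends only on $r$ and $g$.
\end{itemize}
\end{lemma}

\begin{proof}
The Bianchi identity gives $d_A^*d_A\phi=0$. Together with Kato's inequality, this proves (i). The second equation in \eqref{eq_complex} gives $L=4\lambda^{-1}\na_z\na_{\bar z}+D'D$, which proves (ii).

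For (iii), let $\psi=d_A\phi$. Differentiating \eqref{eq_Bog} gives $\na^aF_{ab}=[\psi_b,\phi]$. Commuting derivatives, we obtain
\[
\na^a\na_a\psi_b=[\phi,[\phi,\psi_b]]+2[F_{ab},\psi^a]+\mathrm{Ric}_b^a\psi_a .
\]
The first term pairs non-negatively with $\psi_b$, and (iii) follows from Kato's inequality.
\end{proof}

We will also use the mean value inequality on balls of radius $\ep$ in $\RR\times\Sigma$. It shows that a non-negative subharmonic function $f$ on $S^1_\ep\times B_{2\ep}$ satisfies
\begin{equation}\label{eq_mean}
\sup_{S^1_\ep\times\{0\}}f\le C\sup_{B_{2\ep}}\int_0^1f\,d\tau .
\end{equation}

\subsection{Small Energy Regularity}
The next lemma will be applied on $\RR\times\Sigma$, to balls that are much larger than the period.

\begin{lemma}\label{lem_small}
There are $\eta_0,R_0>0$ with the following property. If a monopole is smooth on a closed geodesic ball $\mathbb B\subset\RR\times\Sigma$ of radius $R\le R_0$ and $R\int_{\mathbb B}|F_A|^2\le\eta_0$, then $|F_A|\le4R^{-2}$ at the center.
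\end{lemma}

\begin{proof}
Rescale to $R=1$, and let $f=|F_A|$. Write $|y|$ for the distance from the center, and let $y_0$ maximize $(1-|y|)^2f(y)$. Put $f_0=f(y_0)$ and $a=(1-|y_0|)/2$. Then $f\le4f_0$ on the ball of radius $a$ about $y_0$.

Suppose that $f_0>a^{-2}$. By Lemma \ref{lem_identities}(iii), $\Delta f\ge-Cf_0f$ on the ball of radius $f_0^{-1/2}$ about $y_0$. The mean value inequality gives $f_0^2\le Cf_0^{3/2}\eta_0$. Since $f_0>4$, this is impossible for small $\eta_0$. Therefore the value of $f$ at the center is at most $4a^2f_0\le4$.
\end{proof}

\section{Eigenvalue Estimates}

In this section, we bound the Higgs field in terms of the spectral curve. Define functions on $\Sigma\setminus P$ by
\[
u=\int_0^1|\Phi|^2d\tau,\qquad \ME=u-\sum_{j=1}^rm_j^2,\qquad I=\int_0^1|\na_\tau\Phi|\,d\tau .
\]

\subsection{An Inequality on the Circle}
The following lemma takes the place of Simpson's inequality between a matrix, its eigenvalues and its self-commutator \cite{Sim90,Sim92}. It concerns a single circle and does not use the Bogomolny equations. The proof is a one-dimensional version of the Chern-Weil formula for subbundles.

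\begin{lemma}\label{lem_circle}
There is a constant $C$, depending only on $r$, such that
\[
0\le\ME\le C(I+I^2).
\]
If $m_1\ge\dots\ge m_r$, then $|\ep\mu_j-m_j|\le\ME^{1/2}+I$ at every point of the circle.
\end{lemma}

\begin{proof}
Choose a full flag invariant under $\rho$ at one point, and transport it by $D$. It closes up to give $D$-invariant subbundles $E_1\subset\dots\subset E_r=E$ over the circle. We may label the roots so that $\rho$ acts on $E_j/E_{j-1}$ by $w_j$. Let $P_j$ be the orthogonal projection onto $E_j$, and let $\Pi_j=P_j-P_{j-1}$ with $P_0=0$. Write
\[
\Phi=\sum_ja_j\Pi_j+\Phi^{\mathrm{off}},\qquad a_j=\Tr(\Pi_j\Phi).
\]
If $s_1,\dots,s_j$ is a local $D$-parallel frame of $E_j$, then $\frac{d}{d\tau}\log|s_1\wedge\dots\wedge s_j|=\Tr(P_j\Phi)$. Hence $\int_0^1a_j\,d\tau=m_j$, and
\begin{equation}\label{eq_excess}
\ME=\int_0^1\Big|\Phi-\sum_jm_j\Pi_j\Big|^2d\tau=\int_0^1\Big(\sum_j(a_j-m_j)^2+|\Phi^{\mathrm{off}}|^2\Big)d\tau .
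\end{equation}

The invariance of $E_j$ means that $(1-P_j)(\na_\tau P_j)P_j=(1-P_j)\Phi P_j$. Since $\na_\tau P_j$ is Hermitian and exchanges $E_j$ with $E_j^\perp$, it follows that
\begin{equation}\label{eq_CW}
\frac{d}{d\tau}\Tr(P_j\Phi)=\Tr(P_j\na_\tau\Phi)+2|(1-P_j)\Phi P_j|^2 .
\end{equation}
Integrating over the circle gives $2\int_0^1|(1-P_j)\Phi P_j|^2d\tau\le\sqrt r\,I$. Summing over $j$, we obtain $\int_0^1|\Phi^{\mathrm{off}}|^2d\tau\le r^{3/2}I$. Returning to \eqref{eq_CW}, we see that the total variation of $\Tr(P_j\Phi)$ is at most $2\sqrt r\,I$. Hence $|a_j-m_j|\le4\sqrt r\,I$, and the first assertion follows from \eqref{eq_excess}.

By \eqref{eq_excess}, there is a point of the circle where $|\Phi-\sum_jm_j\Pi_j|\le\ME^{1/2}$. The ordered eigenvalues of a Hermitian matrix are $1$-Lipschitz functions of the matrix. So the second assertion holds at that point with error $\ME^{1/2}$, and each eigenvalue of $\Phi$ varies by at most $I$ along the circle.
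\end{proof}

Averaging Lemma \ref{lem_identities}(i) over the circle gives
\begin{equation}\label{eq_laplace_u}
\Delta u=2\int_0^1|d_A\Phi|^2d\tau .
\end{equation}
The right side is at least $2\ep^{-2}I^2$. By Lemma \ref{lem_circle}, there is $c_0>0$, depending only on $r$, such that
\begin{equation}\label{eq_diffineq}
\Delta u\ge c_0\,\ep^{-2}\min(\ME,\ME^2).
\end{equation}

\subsection{The Main Estimate}
The right side of \eqref{eq_diffineq} is linear for large $\ME$, as example \eqref{eq_example} requires. This produces the last term in the following estimate.

\begin{proposition}\label{prop_main}
Let $(A,\phi)$ be a smooth monopole on $S^1_\ep\times\overline{B_\delta}$. Let $H$ be a harmonic function on $\overline{B_\delta}$ such that $0\le\sum_jm_j^2-H\le\eta^2$. Then on $B_{\delta/2}$,
\[
0\le u-H\le\eta^2+C\frac{\ep^2}{\delta^2}+Ce^{-c\delta/\ep}\sup_{B_\delta}(u-H),
\]
where $c$ and $C$ depend only on $r$.
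\end{proposition}

\begin{proof}
The lower bound follows from $\ME\ge0$. Let $N=\sup_{B_\delta}(u-H)$ and $v=u-H-\eta^2$, so that $v\le\ME$. Let $\Delta_0$ be the Euclidean Laplacian in the coordinate $z$, and put $\nu^2=c_0/(2\ep^2)$. By \eqref{eq_diffineq},
\[
\Delta_0v\ge\nu^2\min(v,v^2)\qquad\text{where }v>0 .
\]
Let $z_1=x_1+iy_1\in B_{3\delta/4}$. On the disc of radius $\delta/4$ about $z_1$, compare $v$ with
\[
h=1+N\,\frac{\cosh\nu(x-x_1)+\cosh\nu(y-y_1)}{\cosh(\nu\delta/8)} .
\]
We have $v\le h$ on the boundary. Where $v>h$, we have $\Delta_0v\ge\nu^2v>\Delta_0h$. By the maximum principle, $v\le1+N'$ on $B_{3\delta/4}$, where $N'=2N/\cosh(\nu\delta/8)$.

If $N'\ge1$, then $v\le2N'$ and we are done. Otherwise $v\le2$ on $B_{3\delta/4}$, so that $\Delta_0v\ge\frac12\nu^2v^2$ where $v>0$. We now use the barrier of Keller and Osserman \cite{Oss}. With $R=3\delta/4$, the function
\[
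h_1=\frac{48R^2}{\nu^2(R^2-|z|^2)^2}
\]
satisfies $\Delta_0h_1\le\frac12\nu^2h_1^2$ on $B_R$ and tends to infinity at the boundary. Therefore $v\le h_1\le C\ep^2/\delta^2$ on $B_{\delta/2}$.
\end{proof}

\subsection{Global $L^\infty$ Estimates}

\begin{proposition}\label{prop_global}
For an admissible family and a compact set $K\subset\Sigma\setminus P$, we have $|\Phi|\le C$ on $S^1_\ep\times K$ for sufficiently small $\ep$.
\end{proposition}

\begin{proof}
Choose $a>0$ such that the discs $B_{4a}(q)$, $q\in P$, are disjoint from each other and from $K$. Let $\Omega_l=\Sigma\setminus\bigcup_qB_{la}(q)$ for $l=1,2$. Put
\[
\varpi(z)=e^{-2\dist(z,o)},\qquad N=\sup_{\Omega_1}\varpi u .
\]
By condition (c), $N$ is finite for each $\ep$. Applying the inequality $\sum_jm_j^2\le u$ to one member of the family gives $\varpi\sum_jm_j^2\le C$ on $\Omega_1$. Each point of $\Omega_2$ is the center of a disc of fixed radius contained in $\Omega_1$. Proposition \ref{prop_main} with $H=0$ therefore gives
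\begin{equation}\label{eq_outer}
\varpi u\le C+Ce^{-c/\ep}N\qquad\text{on }\Omega_2 .
\end{equation}

It remains to estimate $u$ near a point $q\in P$. Let $G$ be the sum of the Dirichlet Green's functions of $S^1_\ep\times B_{3a}(q)$ with poles at the singular points over $q$. By condition (b), there is a constant $C_1$ such that $|\phi|-C_1G$ tends to $-\infty$ at these points. This function is subharmonic elsewhere, so
\[
|\Phi|\le\sup_{S^1_\ep\times\pa B_{3a}(q)}|\Phi|+C_1\ep G\qquad\text{on }S^1_\ep\times B_{3a}(q).
\]
The integral $\int_{S^1_\ep}G\,dt$ is a bounded multiple of $\log(3a/|z|)$. Applying \eqref{eq_mean} to $G$, extended by zero, we find that $\ep G\le C$ for $|z|\ge a$. By \eqref{eq_mean} and \eqref{eq_outer}, $|\Phi|^2\le C+Ce^{-c/\ep}N$ over $\pa B_{3a}(q)$.

Thus \eqref{eq_outer} holds on all of $\Omega_1$, with a larger constant. Taking the supremum gives $N\le C+Ce^{-c/\ep}N$, so $N\le C$ for small $\ep$. The proposition now follows from \eqref{eq_mean}.
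\end{proof}

\section{Uniform Estimates Across the Discriminant Locus}

In this section, we prove the first three parts of Theorem \ref{thm_main}. We fix $K$ and $k$ as in that theorem.

\subsection{Clusters of Eigenvalues}
The function $\sum_jm_j^2$ can be approximated by harmonic functions to second order in the oscillation of the roots.

\begin{lemma}\label{lem_cluster}
For $z_0\in K$ and sufficiently small $\delta$, there is a harmonic function $H$ on $\overline{B_\delta}(z_0)$ such that $0\le\sum_jm_j^2-H\le C\delta^{2/k}$. The constant is independent of $z_0$ and $\delta$.
\end{lemma}

\begin{proof}
Over a neighborhood of $K$, the roots stay in a compact subset of $\CC^*$. By compactness, there is $c>0$ such that, for $z_0\in K$, no disc of radius $c$ contains more than $k$ roots of $p(z_0,\cdot)$. Therefore
\[
|p(z_0,w)|\ge c^{r-k}\min_j|w-w_j(z_0)|^k .
\]
If $p(z,w)=0$ and $|z-z_0|\le\delta$, the left side is at most $C\delta$. So all roots over $\overline{B_\delta}(z_0)$ lie in the union of the open discs of radius $C\delta^{1/k}$ about the points $w_j(z_0)$, for a suitable $C$.

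Let $V_\alpha$ be the connected components of this union. Each has diameter at most $C\delta^{1/k}$. The number $r_\alpha$ of roots in $V_\alpha$ is independent of $z$, and their product $W_\alpha(z)$ is holomorphic and nowhere zero. Let $c_\alpha$ be a value of $\log|w|$ on $V_\alpha$, and define
\[
H=\sum_\alpha\big(2c_\alpha\log|W_\alpha|-r_\alpha c_\alpha^2\big).
\]
Then $\sum_jm_j^2-H=\sum_\alpha\sum_{w_j\in V_\alpha}(m_j-c_\alpha)^2$, which proves the lemma.
\end{proof}

\subsection{The Rate of Convergence}
Put
\[
\beta=\ep^{\frac1{k+1}},\qquad\delta=\beta^k,\qquad\text{so that}\quad\ep/\delta=\beta .
\]

\begin{proof}[Proof of Theorem \ref{thm_main}(i)]
Let $z_0\in K$, and take $H$ from Lemma \ref{lem_cluster}. By Proposition \ref{prop_global}, applied to a neighborhood of $K$, the function $u-H$ is bounded on $B_\delta(z_0)$. Since $e^{-c/\beta}\le C\beta^2$, Proposition \ref{prop_main} gives
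\begin{equation}\label{eq_beta}
0\le\ME\le u-H\le C\beta^2\qquad\text{on }B_{\delta/2}(z_0).
\end{equation}
Multiply \eqref{eq_laplace_u} by a cutoff function at scale $\delta$ and integrate by parts twice, using $\Delta u=\Delta(u-H)$. We obtain
\[
\ep\int_{S^1_\ep\times B_{\delta/4}(z_0)}|F_A|^2\le C\beta^2 .
\]

Let $\theta\le1/8$ be a small constant, and let $R=\theta\delta$. For small $\ep$ we have $R\ge\ep$. A ball $\mathbb B\subset\RR\times\Sigma$ of radius $R$ centered over $z_0$ then covers each point of $S^1_\ep\times B_{\delta/4}(z_0)$ at most $3R/\ep$ times. Hence
\[
R\int_{\mathbb B}|F_A|^2\le C\frac{R^2\beta^2}{\ep^2}=C\theta^2 .
\]
Fix $\theta$ so that this is at most $\eta_0$. Lemma \ref{lem_small} gives $|F_A|\le C\delta^{-2}$ over $z_0$, which is the second estimate. It follows that $I(z_0)\le C\ep^2\delta^{-2}=C\beta^2$. The first estimate now follows from Lemma \ref{lem_circle} and \eqref{eq_beta}.
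\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}(ii)]
Let $e$ and $f$ be the suprema of the two left sides in (i), and let $(z_0,w_0)$ be the ramification point. Near this point, $S$ is the graph of a function $z(w)$ with $z(w)-z_0=O(|w-w_0|^k)$. For small $x>0$, let $z_x=z(w_0e^x)$.

One of the numbers $m_j(z_x)$ equals $\log|w_0|+x$, so it is at distance at least $x$ from every $m_l(z_0)$. On the other hand, each $\ep\mu_j$ is Lipschitz near $z_0$ with constant $C\ep f$. Therefore
\[
x\le2e+C\ep fx^k
\]
for all small $x>0$. Let $\theta>0$ be a small constant. Taking $x=\theta\beta$ and using $f\le C\delta^{-2}$ gives $\theta\beta\le2e+C\theta^k\beta$. Since $k\ge2$, we get $e\ge c\beta$. Taking $x=\beta/\theta$ and using $e\le C\beta$ gives $\beta/\theta\le C\beta+C\theta^{-k}\ep f\delta$. Hence $f\ge c\beta/(\ep\delta)=c\delta^{-2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}(iii)]
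By \eqref{eq_laplace_u}, the measure on the left side is $\frac12\Delta u\cdot\mathrm{vol}_g$. By \eqref{eq_beta}, $u$ converges locally uniformly to $\sum_jm_j^2$. So these positive measures converge to the Riesz measure $\frac12\Delta\sum_jm_j^2$ of a continuous subharmonic function, which has no atoms. Outside a discrete set, the roots $w_j$ are locally holomorphic, and there $\frac12\Delta\sum_jm_j^2=\sum_j|dm_j|^2$.
\end{proof}

\section{Exponential Decay Away from the Discriminant Locus}

In this section, we prove Theorem \ref{thm_main}(iv). Following Simpson \cite{Sim90} and Mochizuki \cite{MoAs}, we measure how far the eigenprojections are from being orthogonal. We must also control the dependence of the diagonal part of $\phi$ on $t$. Both are handled by a Poincar\'e inequality on the circle and the weighted estimates of Agmon \cite{Ag}. Fiberwise Poincar\'e inequalities play a similar role for instantons on collapsing elliptic fibrations \cite{DJZ}.

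\subsection{The Eigenprojections}
Over a disc in $\Sigma^\circ$, the roots $w_j$ are distinct holomorphic functions. Define
\[
\pi_j=\prod_{l\ne j}\frac{\rho-w_l}{w_j-w_l},\qquad \chi_j=\pi_j-\pi_j^*,\qquad b=\Phi-\sum_jm_j\pi_j,
\]
and let $s=(\chi_1,\dots,\chi_r,b)$. Continuation around a loop permutes the $\chi_j$ and fixes $b$. Thus $s$ is defined over all of $\Sigma^\circ$, as a section of $\End(E)$ tensored with a flat orthogonal bundle.

We have $\na_{\bar z}\pi_j=D\pi_j=0$, and hence $\na_z\pi_j^*=0$. It follows that
\begin{equation}\label{eq_dpi}
\na_{\bar z}\pi_j=0,\qquad\na_z\pi_j=\na_z\chi_j,\qquad\na_t\pi_j=\ep^{-1}[b,\pi_j].
\end{equation}
Since the $m_j$ are harmonic, Lemma \ref{lem_identities} gives the linear system
\begin{equation}\label{eq_system}
L\chi_j=0,\qquad Lb=-4\lambda^{-1}\sum_j(\pa_{\bar z}m_j)\na_z\chi_j .
\end{equation}
In particular, $|Ls|\le C|\na s|$ over compact subsets of $\Sigma^\circ$. Below, $o(1)$ denotes a quantity that tends to zero as $\ep\to0$, uniformly over such subsets.

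\begin{lemma}\label{lem_o1}
We have $|s|=o(1)$.
\end{lemma}

\begin{proof}
By Proposition \ref{prop_global} and Theorem \ref{thm_main}(i), $|\Phi|\le C$ and $|\na_\tau\Phi|=o(1)$. Let $U$ be the holonomy of $A$ around the circle. In a parallel frame, $\Phi$ is constant up to $o(1)$. Hence
\[
[U,\Phi]=o(1),\qquad\rho=Ue^{\Phi}+o(1).
\]
Take a sequence of points over a compact subset of $\Sigma^\circ$ with $\ep\to0$, and pass to a limit of the matrices $U,\Phi,\rho$ in unitary frames. In the limit, $U$ commutes with $\Phi$, and $\rho=Ue^\Phi$ is a normal matrix with distinct eigenvalues. So its eigenprojections are Hermitian and $\Phi=\sum_jm_j\pi_j$. Thus $s$ tends to zero along the sequence.
\end{proof}

\begin{lemma}\label{lem_gap}
On each circle over $\Sigma^\circ$,
\[
\int_0^1\big(|\na_\tau s|^2+|[\Phi,s]|^2\big)d\tau\ge(\kappa^2-o(1))\int_0^1|s|^2d\tau .
\]
\end{lemma}

\begin{proof}
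Choose logarithms $\ell_j=\log w_j$. Let $e_j(\tau)$ be a $D$-parallel section of the image of $\pi_j$ with $|e_j(0)|=1$. Then $f_j=e^{-\ell_j\tau}e_j$ is periodic and satisfies $(\na_\tau-\Phi)f_j=-\ell_jf_j$. Let $\pi_j'$ be the orthogonal projection onto $\CC f_j$. Since $\Phi f_j=m_jf_j+bf_j$, we have
\begin{equation}\label{eq_norm}
\frac{d}{d\tau}\log|f_j|=\Tr(\pi_j'b).
\end{equation}
By Lemma \ref{lem_o1}, the frame $f_1,\dots,f_r$ is orthonormal up to $o(1)$, and $\pi_j-\pi_j'=o(1)$.

Let $X$ be a section of $\End(E)$ over the circle, with entries $X_{jl}$ in this frame. The operator $\na_\tau-\ad_\Phi$ acts on $X_{jl}$ as $\pa_\tau-\ell_j+\ell_l$, and $X_{jj}=\Tr(\pi_jX)$. Expanding in Fourier series and using the definition of $\kappa$, we get
\[
\int_0^1|\na_\tau X-[\Phi,X]|^2d\tau\ge(\kappa^2-o(1))\int_0^1|X|^2d\tau-C\sum_j\Big|\int_0^1\Tr(\pi_jX)\,d\tau\Big|^2 .
\]
After an integration by parts, the cross term on the left side is $\int_0^1\langle X,[\na_\tau\Phi,X]\rangle d\tau$, which is $o(1)\int_0^1|X|^2d\tau$. It remains to show that the last sum is $o(1)\int_0^1|X|^2d\tau$ when $X$ is a component of $s$.

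For $X=b$, equation \eqref{eq_norm} gives $\int_0^1\Tr(\pi_j'b)\,d\tau=0$, and we use $\pi_j-\pi_j'=o(1)$. For $X=\chi_l$ and $j\ne l$, we have $\pi_j\pi_l^*=-\pi_j\chi_l$ and $\pi_l^*\pi_j=-\chi_l\pi_j$. Therefore
\[
\Tr(\pi_j\chi_l)=-\Tr(\pi_j\pi_l^*\,\pi_l^*\pi_j)=-\Tr(\pi_j\chi_l^2\pi_j)=O(|\chi_l|^2).
\]
The same bound holds for $j=l$, because $\sum_j\Tr(\pi_j\chi_l)=\Tr\,\chi_l=0$. Since $|\chi_l|=o(1)$, the lemma follows.
\end{proof}

\subsection{Decay Estimates}

\begin{proposition}\label{prop_decay}
Let $K\subset\Sigma^\circ$ be compact and let $0<\gamma<d_S(K)$. For every $l\ge0$ and sufficiently small $\ep$,
\[
|\na^ls|+\sum_j|\na^{l+1}\pi_j|\le C_le^{-\gamma/\ep}\qquad\text{on }S^1_\ep\times K .
\]
\end{proposition}

\begin{proof}
Choose $\gamma<\gamma_1<\gamma_2<d_S(K)$. Choose a compact neighborhood $K_1$ of $K$ such that $V=\{\sigma\le\gamma_2\}$ is compact in $\Sigma^\circ$, where $\sigma$ is the distance from $K_1$ in the metric $\kappa^2g$. Put $\theta=\gamma_1/\gamma_2<1$ and
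\[
\xi=\exp\big(\theta\max(\gamma_2-\sigma,0)/\ep\big)-1 .
\]
This is a Lipschitz function supported in $V$, with $|d\xi|\le\theta\kappa\ep^{-1}(\xi+1)$. All integrals and $L^2$ norms below are taken over $S^1_\ep\times V$. Integration by parts gives
\[
\MQ:=\int\big(|\na(\xi s)|^2+\xi^2|[\phi,s]|^2\big)=\int|d\xi|^2|s|^2-\mathrm{Re}\int\xi^2\langle Ls,s\rangle .
\]
Since $\xi$ is independent of $t$, Lemma \ref{lem_gap} implies
\begin{equation}\label{eq_Qlower}
\MQ\ge\ep^{-2}\int(\kappa^2-o(1))\,\xi^2|s|^2 .
\end{equation}
In particular, $\|\xi s\|\le C\ep\MQ^{1/2}$. By \eqref{eq_system},
\[
\Big|\int\xi^2\langle Ls,s\rangle\Big|\le C\|\xi s\|\,\|\xi\na s\|\le C\ep\,\MQ^{1/2}\big(\MQ^{1/2}+\|d\xi\otimes s\|\big).
\]
Hence $\MQ\le(1+C\ep)\|d\xi\otimes s\|^2$. Combining this with \eqref{eq_Qlower}, we obtain
\[
\int(\kappa^2-o(1))\,\xi^2|s|^2\le(1+C\ep)\,\theta^2\int\kappa^2(\xi+1)^2|s|^2 .
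\]
Choose $a>0$ with $\theta^2(1+a)<1$, and use $(\xi+1)^2\le(1+a)\xi^2+1+a^{-1}$. Since $\kappa$ is bounded below on $V$, we get $\|\xi s\|\le C\|s\|\le C$. On $K_1$ we have $\xi=e^{\gamma_1/\ep}-1$, so
\begin{equation}\label{eq_L2}
\|s\|_{L^2(S^1_\ep\times K_1)}\le Ce^{-\gamma_1/\ep}.
\end{equation}

Now take a ball of radius $\ep$ in $\RR\times\Sigma$ centered over $K$, and rescale it to unit size. The rescaled Higgs field is bounded, and the rescaled curvature tends to zero uniformly by Theorem \ref{thm_main}(i). By Uhlenbeck's theorem \cite{Uh}, there is a Coulomb gauge in which the connection is bounded in $W^{1,p}$ for any fixed $p<\infty$. In this gauge \eqref{eq_Bog} is elliptic, so the fields are bounded in every $C^l$ on a smaller ball. Therefore \eqref{eq_system} is a linear elliptic system for $s$ with uniformly bounded coefficients. Interior estimates and \eqref{eq_L2} give
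\[
|\na^ls|\le C_l\,\ep^{-l-3/2}e^{-\gamma_1/\ep}\le C_le^{-\gamma/\ep}.
\]
The estimates for the derivatives of $\pi_j$ follow from \eqref{eq_dpi} in the same way.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}(iv)]
Fix a positive $\gamma'$ with $\gamma<\gamma'<d_S(K)$. Call a quantity \emph{negligible} if each of its derivatives is bounded by $e^{-\gamma'/\ep}$ times a constant and a power of $\ep^{-1}$.

Apply the Gram-Schmidt process to the images of $\pi_1,\dots,\pi_r$. This gives an orthogonal splitting $E=\bigoplus_jL_j$ over $S^1_\ep\times K$, with orthogonal projections $\hat\pi_j$. By Proposition \ref{prop_decay}, the quantities
\[
\hat\pi_j-\pi_j,\qquad\na\hat\pi_j,\qquad\phi-\ep^{-1}\sum_jm_j\hat\pi_j
\]
are negligible. So $A$ differs negligibly from the direct sum of the unitary connections $A_j=\hat\pi_j\circ d_A\circ\hat\pi_j$ on the $L_j$.

By \eqref{eq_Bog}, the form $iF_{A_j}-\ep^{-1}*dm_j$ is negligible. The scattering map acts on the image of $\pi_j$ by $w_j$, so the holonomy of $A_j$ around the circle differs negligibly from $w_j/|w_j|$. Consequently, the tensor product of $A_j$ with the dual of the connection \eqref{eq_abelian} for $w_j$ has negligible curvature, and its holonomy is negligibly close to $1$.

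Trivialize this tensor product along the circle over the center of $K$, so that its connection form is constant and negligible there. Extend the trivialization by radial parallel transport in $K$. The resulting connection form is negligible. This gives the required trivialization of each $L_j$, and the powers of $\ep^{-1}$ are absorbed because $\gamma<\gamma'$.
\end{proof}

\section{Applications}

\begin{proof}[Proof of Corollary \ref{cor_chain}]
Rescale $S^1_1\times\CC$ by $\ep=1/\Lambda$. We obtain an admissible family on $S^1_\ep\times\CC$ with $P=\emptyset$ and spectral curve $w+w^{-1}=Q(\zeta)$. The original Higgs field is $\ep\phi_\ep$, and the original energy measure is $\ep|F_{A_\ep}|^2$ times the rescaled volume form. The roots are $w^{\pm1}$, where
\[
\log w=\operatorname{arccosh}(Q/2),\qquad d\log w=\frac{Q'\,d\zeta}{\sqrt{Q^2-4}} .
\]
Here $k\le2$, and a simple zero of $Q^2-4$ gives a smooth point of ramification index two. The assertions follow from Theorem \ref{thm_main}(i), (ii) and (iii).
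\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_wall}]
Apply Theorem \ref{thm_main}(i) to $K=\{z:\mathrm{Re}\,z\in J\}$, and use $k\le r$. The part of the amoeba over $J$ consists exactly of the points $(\mathrm{Re}\,z,m_j(z))$ with $z\in K$.
\end{proof}

\end{document}
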